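\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\Aff}{\mathbb A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\form}{\langle\,,\,\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{Linked frames and linked symplectic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For use in degeneration arguments in rank-$2$ Brill--Noether theory, Osserman and Teixidor i Bigas proved that a linked symplectic Grassmannian is smooth of the classical codimension wherever the ambient linked Grassmannian is smooth. We give a short elementary proof, in which isotropy becomes a sequence of linear systems solved by Cramer's rule. It works over any base, and shows that the inclusion is Zariski locally that of a coordinate subspace of affine space.
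\end{abstract}

\maketitle

\section{Introduction}

Brill--Noether loci of rank-$2$ bundles with canonical determinant have a modified expected dimension, found by Bertram and Feinberg \cite{BF} and by Mukai \cite{Mu}, which comes from a symplectic Grassmannian. When the curve degenerates to one with two components, the Grassmannians used to construct spaces of linear series give way to Osserman's linked Grassmannians \cite{Os06}. Such a scheme $LG=LG(r,\sE_\bullet)$ parametrizes compatible choices of rank-$r$ subbundles in a chain $\sE_1,\dots,\sE_n$ of rank-$d$ bundles on a scheme $S$.

To make the modified dimension count survive degeneration, Osserman and Teixidor i Bigas \cite{OT14} defined linked alternating and linked symplectic forms on $\sE_\bullet$. The corresponding isotropy loci in $LG$ are the linked alternating Grassmannian $LAG$ and the linked symplectic Grassmannian $LSG$. Our purpose is to give a simpler proof of their two main theorems. The first is the following.

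\begin{thm}\label{thm:alt}
Let $z$ be a point of a linked alternating Grassmannian $LAG$ at which $LG$ is smooth over $S$. Then near $z$ the ideal of $LAG$ in $LG$ is generated by $\binom r2$ functions.
\end{thm}

The second comes out in a sharper form.

\begin{thm}\label{thm:symp}
Let $z$ be a point of a linked symplectic Grassmannian $LSG$ at which $LG$ is smooth over $S$. Then a neighborhood of $z$ in $LG$ can be identified with an open subscheme of $\Aff^{r(d-r)}_S$ so that $LSG$ is defined by the vanishing of $\binom r2$ of the coordinates. In particular, at $z$ the scheme $LSG$ is smooth over $S$, and has codimension $\binom r2$ in $LG$.
\end{thm}

Theorem 1.2 of \cite{OT14} is the last sentence, for $S$ regular. Here $S$ is arbitrary. We refer throughout to the arXiv version of \cite{OT14}. The subscripts in its definition of a linked symplectic form need a correction, without which the theorem is false. We use the condition that the proof and examples of that paper use; see Remark \ref{rem:defn} and Example \ref{ex:defn}.

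The proof in \cite{OT14} shows that linked alternating forms are parametrized by a vector bundle, describes the tangent spaces of $LG$, and establishes that two sections of the bundle meet transversely. Its longest step is a study of orthogonal complements, aimed at finding a tangent vector which changes one pairing and no other. The sequel \cite{OT16}, which allows graphs more general than chains, follows the same plan. It shortens that step by proving smoothness only at the ``internally simple'' points.

We use neither moduli of forms nor tangent spaces, and we treat all smooth points of $LG$. Near such a point a linked subbundle is generated by $r$ vectors, whose free entries are coordinates on $LG$. We order the vectors along the chain, and ask each to be orthogonal only to the \emph{later} ones. These are linear conditions on that vector, and because earlier vectors are left out, their independence follows in a few lines from the definition of a linked symplectic form (Lemma \ref{lem:indep}).

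Several ingredients are not new. Generating a linked subbundle by $r$ vectors, and deforming it by moving them, are ideas of Osserman \cite[Appendix A]{Os06}, \cite[Appendix A]{Os14}. Matrix coordinates on $LG$ are used by Helm and Osserman \cite{HO}. Our $\binom r2$ equations are implicit in Proposition 3.4 of \cite{OT14}, our formula \eqref{eq:move} is Lemma 4.4 there, and the proof of Lemma 4.3 there already chooses which vector to move according to its place in the chain. Building an isotropic subspace one vector at a time is classical.

The only result we quote is the description of the smooth points of $LG$ from \cite{Os06}, stated as Theorem \ref{thm:exact}. It does not involve forms, and serves only to translate the hypothesis on $z$. We do not revisit the application to limit linear series in \cite[\S 6]{OT14}.

\section{Preliminaries}

Fix a scheme $S$, a function $s\in\Gamma(S,\sO_S)$, and positive integers $n$ and $r<d$.

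\begin{defn}\label{defn:linked}
An \textbf{$s$-linked chain} $\sE_\bullet$ consists of rank-$d$ vector bundles $\sE_1,\dots,\sE_n$ on $S$ and maps $f_i:\sE_i\to\sE_{i+1}$, $f^i:\sE_{i+1}\to\sE_i$ for $1\le i<n$, such that:
\begin{itemize}
\item[(I)] $f_if^i$ and $f^if_i$ are multiplication by $s$;
\item[(II)] in fibers where $s=0$, we have $\ker f_i=\im f^i$ and $\ker f^i=\im f_i$;
\item[(III)] in fibers where $s=0$, we have $\im f_i\cap\ker f_{i+1}=0$ and $\im f^{i+1}\cap\ker f^i=0$ for $i\le n-2$.
\end{itemize}
A \textbf{linked subbundle} $\sF_\bullet$ over an $S$-scheme $T$ is a tuple of rank-$r$ subbundles $\sF_i\subseteq\sE_i|_T$ preserved by all the $f_i$ and $f^i$. These are the $T$-valued points of the \textbf{linked Grassmannian} $LG$, a closed subscheme of $\prod_iG(r,\sE_i)$. A point $F_\bullet$ of $LG$ with values in a field inherits (I) and (III). It is \textbf{exact} if it also satisfies (II).
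\end{defn}

\begin{thm}[Osserman]\label{thm:exact}
If $LG$ is smooth over $S$ at $z$, then $z$ is exact.
\end{thm}

This is a statement about the fibers of $LG$ over $S$; see \cite[Appendix A]{Os06}, in particular Proposition A.13.

\begin{notn}
For $v$ in $\sE_i$, let $v^{(j)}$ be its image in $\sE_j$. Thus $v^{(j)}$ is $f_{j-1}\cdots f_i\,v$ if $j>i$, is $v$ if $j=i$, and is $f^j\cdots f^{i-1}v$ if $j<i$.
\end{notn}

\begin{defn}
A \textbf{frame} of a linked subbundle $\sF_\bullet$ consists of sections $v_a$ of $\sF_{i_a}$, for $a=1,\dots,r$, such that $v_1^{(j)},\dots,v_r^{(j)}$ is a basis of $\sF_j$ for every $j$. We always number a frame so that $i_1\le\dots\le i_r$.
\end{defn}

Points admitting a frame are called simple in \cite{Os14}.

\begin{lem}\label{lem:frame}
Let $F_\bullet$ be an exact point over a field, and let $B_i$ be a basis of $F_i$ for each $i$. Then $F_\bullet$ has a frame made of elements of the $B_i$.
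\end{lem}

\begin{proof}
If $s\ne0$, all the maps are invertible and $B_1$ is a frame. Suppose $s=0$. We take images and ranks in $F_\bullet$, and put $F_0=F_{n+1}=0$. By (I) and (III) we have $\im f_{i-1}\cap\im f^i=0$, so there is a subset $C_i\subseteq B_i$ with
\[
F_i=\im f_{i-1}\oplus\spn C_i\oplus\im f^i.
\]
Since $f_i$ kills the last summand, induction shows that $\im f_i$ is spanned by the images of $C_1,\dots,C_i$. Symmetrically, $\im f^i$ is spanned by the images of $C_{i+1},\dots,C_n$. Hence the images of $C_1,\dots,C_n$ span every $F_i$. They form a basis, because exactness gives
\[
\sum_{i=1}^n|C_i|=nr-\sum_{i=1}^{n-1}(\rk f_i+\rk f^i)=nr-(n-1)r=r.\qedhere
\]
\end{proof}

The usual charts on a Grassmannian now carry over to $LG$. Write $\Aff=\Aff_S^{r(d-r)}$, and group its coordinates into $r$ vectors $x_1,\dots,x_r$ of length $d-r$. Let $e_1,\dots,e_r$ be the standard basis of $\sO^r$.

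\begin{prop}\label{prop:chart}
Let $z\in LG$ be exact. After shrinking $S$, we can write $\sE_i=\sO^r\oplus\sO^{d-r}$ and identify a neighborhood of $z$ with an open subscheme of $\Aff$, on which the universal subbundles $\sF_i$ are complementary to $0\oplus\sO^{d-r}$ and have a frame of the form
\[
v_a=(e_{p_a},x_a)\in\sE_{i_a},\qquad a=1,\dots,r.
\]
\end{prop}

\begin{proof}
Let $F_\bullet$ be the subspaces over $\kappa(z)$ given by $z$. Trivialize each $\sE_i$, ordering the coordinates so that the projection $\pi_i:\sE_i\to\sO^r$ to the first $r$ of them is an isomorphism on $F_i$. Apply Lemma \ref{lem:frame} to the bases of the $F_i$ lying over $e_1,\dots,e_r$. This gives a frame of $F_\bullet$, whose $a$th member is the lift of some $e_{p_a}$ to some $F_{i_a}$.

Let $V\subseteq LG$ be the open neighborhood of $z$ on which every $\pi_j|_{\sF_j}$ is an isomorphism and the lifts of the $e_{p_a}$ to the $\sF_{i_a}$ form a frame. Over $\Aff$, put $v_a=(e_{p_a},x_a)\in\sE_{i_a}$, and let $U\subseteq\Aff$ be the open subscheme on which $\pi_jv_1^{(j)},\dots,\pi_jv_r^{(j)}$ is a basis of $\sO^r$ for every $j$.

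Taking the second components of the lifts defines a morphism $V\to U$. Conversely, over $U$ the $v_a^{(j)}$ span a subbundle of $\sE_j$ on which $\pi_j$ is an isomorphism. These subbundles are linked: by (I), the map $\sE_j\to\sE_{j\pm1}$ sends $v_a^{(j)}$ to $v_a^{(j\pm1)}$ or to $sv_a^{(j\pm1)}$. The lift of $e_{p_a}$ is then $v_a$, so we obtain a morphism $U\to V$. The two morphisms are mutually inverse, since a frame determines its linked subbundle.
\end{proof}

\section{Linked alternating forms}

The following restates Definitions 3.1 and 3.3 of \cite{OT14}. We give the compatibility rule in the second variable only, as the rule in the first follows by antisymmetry.

\begin{defn}\label{defn:alt}
Let $m\in\frac12\mathbb Z$ with $1\le m\le n$. A \textbf{linked alternating form} of \textbf{index} $m$ is an alternating form $\form$ on $\bigoplus_i\sE_i$ such that, for $v\in\sE_i$, $w\in\sE_j$ and $j'=j\pm1$ in $\{1,\dots,n\}$,
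\[
\pair{v}{w^{(j')}}=
\begin{cases}
\pair vw&\text{if $j'$ is closer to $2m-i$ than $j$ is,}\\
s\pair vw&\text{otherwise.}
\end{cases}
\]
Its restriction to $\sE_i\times\sE_j$ is denoted $\form_{i,j}$. A linked subbundle is \textbf{isotropic} if the form vanishes on $\bigoplus_i\sF_i$.
\end{defn}

Iterating the rule, we have for $v\in\sE_i$, $w\in\sE_j$ and $1\le\ell\le n$ that
\begin{equation}\label{eq:move}
\pair v{w^{(\ell)}}=\pair vw\quad\text{if $\ell$ lies between $j$ and $2m-i$, inclusive.}
\end{equation}

\begin{lem}\label{lem:isotropy}
A linked subbundle with frame $v_1,\dots,v_r$, over any $S$-scheme, is isotropic if and only if $\pair{v_a}{v_b}=0$ for all $a<b$.
\end{lem}

\begin{proof}
Necessity is clear. Conversely, the form is alternating, so the condition gives $\pair{v_a}{v_b}=0$ for all $a,b$. By Definition \ref{defn:alt}, each $\pair{v_a^{(i)}}{v_b^{(j)}}$ is a multiple of $\pair{v_a}{v_b}$, and hence vanishes too.
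\end{proof}

\section{Linked symplectic forms}

We next recall the nondegeneracy condition, and draw from it the one consequence that we need.

\begin{defn}\label{defn:symp}
A linked alternating form of index $m$ is \textbf{linked symplectic} if:
\begin{itemize}
\item[(a)] in every fiber, $\form_{i,j}$ is nondegenerate whenever $i+j=2m$;
\item[(b)] in fibers where $s=0$, the radical of $\form_{i,i}$ is $\ker f^{i-1}$ if $i\ge2m$, and is $\ker f_i$ if $i<2m-n$.
\end{itemize}
\end{defn}

Reversing the chain replaces $m$ by $n+1-m$ and exchanges the two halves of (b). We may therefore always arrange that $2m\le n+1$.

If $i\ge2m$ and $v,w\in\sE_i$, then \eqref{eq:move}, applied first to $w$ and then to $v$, gives
\begin{equation}\label{eq:diag}
\pair vw=\pair{v^{(2m-1)}}{w^{(1)}}.
\end{equation}
So by (a), the radical of $\form_{i,i}$ equals $\ker f^{i-1}$ in fibers where $s\neq0$ as well, both spaces being zero.

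\begin{lem}\label{lem:indep}
Let $E_\bullet$ be an $s$-linked chain over a field, with a linked symplectic form of index $m$, where $2m\le n+1$. Let $u_1,\dots,u_r$, with $u_b\in E_{i_b}$, be a frame of a linked subbundle. Then for each $i$, the functionals $\pair{\,\cdot\,}{u_b}$ with $i_b\ge i$ are linearly independent on $E_i$.
\end{lem}

\begin{proof}
Suppose that $\sum_{i_b\ge i}c_b\pair{\,\cdot\,}{u_b}$ vanishes on $E_i$, and put $w_j=\sum_{i_b\ge i}c_bu_b^{(j)}$. By the definition of a frame, it suffices to find one $j$ with $w_j=0$.

If $i<2m$, then $1\le2m-i\le n$, and $w_{2m-i}$ is orthogonal to $E_i$ by \eqref{eq:move}. Hence $w_{2m-i}=0$ by (a).

If $i\ge2m$, then $2m-i<i\le i_b$ for each $b$ in the sum, so $w_i$ is orthogonal to $E_i$ by \eqref{eq:move}. Hence $w_i\in\ker f^{i-1}$, and $w_{i-1}=f^{i-1}w_i=0$.
\end{proof}

\begin{rem}\label{rem:defn}
In the arXiv version of \cite[Definition 4.1]{OT14}, condition (b) is printed with $\form_{i,1}$ and $\form_{i,n}$ in place of $\form_{i,i}$. Example \ref{ex:defn} shows that the theorem fails under that reading. That (b) is the intended condition can be seen in two places. First, Example 5.4 of \cite{OT14}, where $n=m=2$, tests the definition by comparing the radical of $\form_{1,1}$ with $\ker f_1$. Second, the proof of Lemma 4.3 there uses the condition, for $i\ge2m$, through the decomposition
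\[
E_1=\bigl(E_i^{(2m-1)}\bigr)^\perp\oplus E_i^{(1)},
\]
where $E_i^{(j)}$ is the image of $E_i$ in $E_j$. Given (a), this is equivalent to (b) for that $i$. Indeed, by (III) the maps from $E_i$ to $E_{2m-1}$ and to $E_1$ both have kernel $\ker f^{i-1}$, so the two summands have complementary dimensions. By \eqref{eq:diag}, they meet in zero exactly when the radical of $\form_{i,i}$ is $\ker f^{i-1}$.
\end{rem}

\section{Linked symplectic Grassmannians}

It remains to write down the isotropy equations in the chart of Proposition \ref{prop:chart}, and to solve them.

\begin{defn}
Given a linked alternating form on $\sE_\bullet$, the \textbf{linked alternating Grassmannian} $LAG\subseteq LG$ is the closed subscheme whose $T$-valued points are the isotropic linked subbundles over $T$. If the form is linked symplectic, it is called the \textbf{linked symplectic Grassmannian} and denoted $LSG$.
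\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
The point $z$ is exact by Theorem \ref{thm:exact}, so Proposition \ref{prop:chart} gives a chart around $z$ with a frame $v_1,\dots,v_r$. By Lemma \ref{lem:isotropy}, the ideal of $LAG$ on this chart is generated by the $\binom r2$ functions
\[
q_{ab}=\pair{v_a}{v_b},\qquad a<b.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:symp}]
Reverse the chain if necessary so that $2m\le n+1$, and then choose the chart and the $q_{ab}$ as above. Let $E_i$, $F_i$ and $u_a$ be the values of $\sE_i$, $\sF_i$ and $v_a$ at $z$.

Fix $a<r$. Since $v_a=(e_{p_a},x_a)$, bilinearity gives
\[
(q_{ab})_{b>a}=M_ax_a+t_a,
\]
where the entries of the $(r-a)\times(d-r)$ matrix $M_a$ and of the vector $t_a$ are polynomials over $S$ in $x_{a+1},\dots,x_r$ only. At $z$, the rows of $M_a$ are the restrictions to $0\oplus\kappa(z)^{d-r}\subseteq E_{i_a}$ of the functionals $\pair{\,\cdot\,}{u_b}$ with $b>a$. These functionals are independent on $E_{i_a}$ by Lemma \ref{lem:indep}, as $i_b\ge i_a$. They vanish on the complementary subspace $F_{i_a}$, as $z$ is isotropic. So the rows are independent, and some $(r-a)\times(r-a)$ minor $\Delta_a$ of $M_a$ is nonzero at $z$.

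Let $\Phi_a:\Aff\to\Aff$ replace the $r-a$ entries of $x_a$ indexed by the columns of this minor with $q_{a,a+1},\dots,q_{a,r}$, and keep all other coordinates. It does not change $M_a$ or $t_a$, so by Cramer's rule it is an automorphism of the open subscheme $\{\Delta_a\ne0\}$.

The maps $\Phi_1,\dots,\Phi_{a-1}$ do not change $x_a,\dots,x_r$, and so preserve $\Delta_a$ and the $q_{ab}$ with $b>a$. Therefore $\Phi_{r-1}\circ\dots\circ\Phi_1$ is an open immersion on the neighborhood $\{\Delta_1\cdots\Delta_{r-1}\ne0\}$ of $z$, and $\binom r2$ of its components are the $q_{ab}$. Its restriction to our chart is the required identification.
\end{proof}

The two examples below are not needed for the proofs. One concerns the definition of a linked symplectic form, and the other explains why the frame has to be ordered. In both we work over a field, with $s=0$, $n=r=2$, $d=4$ and $m=1$. Let $E_1=E_2=P\oplus Q$ be a sum of two planes, carrying a symplectic form $\omega$, and let $f_1$ and $f^1$ be the projections onto $P$ and $Q$ respectively. Then $\pair vw=\omega(v^{(1)},w^{(1)})$ is a linked alternating form satisfying (a).

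\begin{ex}\label{ex:defn}
Take $P$ and $Q$ Lagrangian. This is \cite[Example 5.4]{OT14} with the chain reversed. The kernel of $\form_{2,1}$ in $E_2$ is $\ker f^1$, so the printed condition of Remark \ref{rem:defn} holds. But $\form_{2,2}=0$, so (b) fails. On the nonempty open subset of $LG$ where $F_2\cap P=0$ we have $F_1=Q$, and every point is exact and isotropic. There the isotropy locus has codimension $0$ rather than $1$.
\end{ex}

\begin{ex}
Take $Q=P^\perp$, so that the form is linked symplectic. For nonzero $y\in P$ and $y'\in Q$, the vectors $u_1=y+y'\in E_1$ and $u_2=y'\in E_2$ are a frame of an isotropic point. The functionals $\pair{\,\cdot\,}{u_1}$ and $\pair{\,\cdot\,}{u_2}$ agree on $E_2$. Thus the restriction to $i_b\ge i$ in Lemma \ref{lem:indep} cannot be dropped.
\end{ex}

\begin{thebibliography}{OT16}

\bibitem[BF]{BF}
A.~Bertram and B.~Feinberg, \emph{On stable rank two bundles with canonical determinant and many sections}, Algebraic geometry (Catania, 1993/Barcelona, 1994), Lecture Notes in Pure and Appl. Math., vol.~200, Dekker, 1998, pp.~259--269.

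\bibitem[HO]{HO}
D.~Helm and B.~Osserman, \emph{Flatness of the linked Grassmannian}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3383--3390; arXiv:math/0605373.

\bibitem[Mu]{Mu}
S.~Mukai, \emph{Vector bundles and Brill--Noether theory}, Current topics in complex algebraic geometry, MSRI Publ., vol.~28, Cambridge Univ. Press, 1995, pp.~145--158.

\bibitem[Os06]{Os06}
B.~Osserman, \emph{A limit linear series moduli scheme}, Ann. Inst. Fourier \textbf{56} (2006), 1165--1205; arXiv:math/0407496.

\bibitem[Os14]{Os14}
B.~Osserman, \emph{Limit linear series moduli stacks in higher rank}, arXiv:1405.2937.

\bibitem[OT14]{OT14}
B.~Osserman and M.~Teixidor i Bigas, \emph{Linked alternating forms and linked symplectic Grassmannians}, Int. Math. Res. Not. \textbf{2014}, 720--744; arXiv:1101.0825.

\bibitem[OT16]{OT16}
B.~Osserman and M.~Teixidor i Bigas, \emph{Linked symplectic forms and limit linear series in rank $2$ with special determinant}, Adv. Math. \textbf{288} (2016), 576--630; arXiv:1405.3314.

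\end{thebibliography}

\end{document}
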